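\documentclass{svproc}
\usepackage{amsmath}

\begin{document}
\mainmatter
\title{Transmuted Black Holes as a Probe of Dark Matter Beyond the Planck Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Non-annihilating dark matter (DM) that collects in a star can collapse to a seed black hole and turn the star into a transmuted black hole (TBH). Limits from this process end at high DM mass, where the seed is light enough to evaporate. We show that this cutoff disappears in main-sequence stars born where the DM phase-space density is high. We derive a lower bound on the seed mass that is independent of the DM mass $m_\chi$ and the DM--proton cross-section $\sigma$, and a sufficient condition for the seeds to outgrow Hawking radiation. A seed made in a massive star is inherited by its neutron star. For the binary population assumed in earlier gravitational wave (GW) limits, the matter seen in GW170817 then excludes $1.5\times10^{-44}\le\sigma/m_\chi\le9\times10^{-39}\,{\rm cm^2/GeV}$ for $10^{12}\le m_\chi\le10^{23}$\,GeV, whatever the merger rate. Old stars in Segue~1 reach $4\times10^{-47}\,{\rm cm^2/GeV}$. Earlier GW limits end near $10^{10}$\,GeV, and the latest compact-star transmutation limits near $10^{14}$\,GeV. Like those limits, ours assume that a self-gravitating DM cloud ends up in a black hole.
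\end{abstract}

\section{Introduction}

Heavy non-annihilating DM is hard to detect on Earth, but it can accumulate in a star and form a black hole (BH) that consumes the host \cite{GN,MYZ,DLR}. Ref.~\cite{source} summarizes the resulting GW probes. The absence of low-mass BH mergers constrains bosons up to about $10^7$\,GeV and fermions up to about $10^{10}$\,GeV \cite{BDLR}. That limit is Bayesian, and its frequentist counterpart exists only if the binary neutron star (NS) merger rate exceeds about $900\,{\rm Gpc^{-3}yr^{-1}}$. The LISA forecast for Sun-like binaries also ends near $10^{10}$\,GeV \cite{BMR}. These cutoffs arise because the seed mass, taken to be a thermal or Chandrasekhar mass, falls with $m_\chi$. Continued feeding of the seed delays the cutoff \cite{Acevedo,Dalianis,Adarsha}, and the latest analysis of pulsars and white dwarfs reaches $10^{14}$\,GeV \cite{Adarsha}. Going further has been proposed by modifying Hawking evaporation \cite{Basumatary}.

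We keep standard evaporation and follow the DM while it is still sinking. The closest earlier idea is the ``over-collection'' of Refs.~\cite{Graham,Janish}, where the mass collapsing in a white dwarf is estimated as the capture rate times the cooling time. Ref.~\cite{Janish} assumes a uniform cloud and applies the estimate to supernova ignition. We also draw on work on primordial BHs bound to stars at birth, especially in dwarf galaxies \cite{Capela,Esser}, on the inheritance of DM by stellar remnants \cite{KT11}, and on kilonovae as evidence against implosion \cite{BLT}. The new steps are a bound on the seed mass for a non-uniform, time-dependent inflow, its expression through the halo phase-space density, and a proof that the seeds survive and grow. Together they extend transmutation limits to $10^{23}$\,GeV.

\section{GW Observations Through TBHs of Ultraheavy DM}

\paragraph{Setup:} Let DM scatter elastically and isotropically on hydrogen with a constant cross-section $\sigma$, as for a spin-dependent coupling to protons. We describe the stellar interior by the $n=5$ polytrope,
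\begin{equation}
\theta=\Big(1+\frac{r^2}{b^2}\Big)^{-1/2},\qquad \rho=\rho_c\theta^5,\qquad T=T_c\theta,\qquad \Phi=-\frac{GM_*}{b}\,\theta ,
\end{equation}
with $b^3=3M_*/4\pi\rho_c$ and central orbital frequency $\omega=(GM_*/b^3)^{1/2}$. We write $E=v^2/2+\Phi(r)-\Phi(0)$ for the energy per unit mass, and $\epsilon=Eb/GM_*$. The derivations use only orbits with $\epsilon\le1/2$. These stay within $r=\sqrt3\,b$, well inside the star.

Let $X$ be the hydrogen mass fraction and $\kappa=X\sigma/m_\chi$. For $m_\chi\gg m_p$, protons of velocity $\mathbf w$ decelerate the DM by $\kappa\rho\,|\mathbf v-\mathbf w|(\mathbf v-\mathbf w)$. Averaged over the directions of $\mathbf w$, this has magnitude $\kappa\rho D$, where
\begin{equation}
D=v^2+\frac{2w^2}{3}-\frac{w^4}{15v^2}\quad(v>w),\qquad D=\frac{4wv}{3}+\frac{4v^3}{15w}\quad(v<w).
\end{equation}
In both cases $\max(v^2,4wv/3)\le D\le v^2+2w^2/3$. The thermally averaged deceleration $a$ therefore obeys
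\begin{equation}
a\ge\kappa\rho v^2,\qquad a\ge\gamma\,\theta^{11/2}v,\qquad \gamma\equiv\frac43\kappa\rho_c\bar w,\qquad \bar w=\Big(\frac{8kT_c}{\pi m_p}\Big)^{1/2}.
\label{drag}
\end{equation}
We work at leading order in $\gamma/\omega$, which is below $2\times10^{-3}$ in all applications.

In the inner region $\epsilon<\epsilon_{\rm in}$, say $\epsilon_{\rm in}=10^{-6}$, the potential is harmonic and $a=\gamma v$. Particles that enter it at time $s$ have mean energy and mean square radius
\begin{equation}
E(s,t)=E_T+(E_{\rm in}-E_T)\,e^{-\gamma(t-s)},\qquad \langle r^2\rangle=\frac{E}{\omega^2},\qquad E_T=\frac{3kT_c}{m_\chi}.
\label{OU}
\end{equation}
Thermal noise and DM self-gravity are negligible outside this region. We make two further assumptions.

\emph{(A1) Supply.} From the birth of the star at $t=0$, the DM mass density in phase space satisfies $f\ge f_0$ on the surface $\epsilon=1/2$.

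This is motivated by Liouville's theorem. Gravity conserves $f$ along a trajectory and drag increases it, so $f$ is at least the halo value at the trajectory's origin. The trajectories in question belong to slow halo particles, either bound during star formation \cite{Capela,Esser} or stopped later by drag. For a star at rest in a Maxwellian halo of density $\rho_\chi$ and one-dimensional dispersion $\sigma_v$, we adopt half the peak value,
\begin{equation}
f_0=\frac{\rho_\chi}{2(2\pi)^{3/2}\sigma_v^3}.
\end{equation}
The halo exceeds this value at speeds with $u^2/2\le\sigma_v^2\ln2$. We use (A1) only when drag is too weak to stop faster particles. The central column density is $4\rho_cb/3$, and the upper bound on $D$ then gives the estimate
\begin{equation}
\gamma\le\gamma_{\max}=\frac{\bar w\,\sigma_v^2\ln 2}{2b\,(GM_*/b+kT_c/m_p)} .
\label{gmax}
\end{equation}

\emph{(A2) Collapse.} Call the oldest mass $M$ of DM remaining in the inner region a cloud, and let $\bar E(M)$ be its mean energy. A cloud collapses as soon as $M\ge(4\pi/3)\rho_c\langle r^2\rangle^{3/2}$. By Eq.~(\ref{OU}), this means
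\begin{equation}
\bar E(M)\le Y(M)\equiv(G\omega M)^{2/3}.
\label{crit}
\end{equation}
The cloud then forms a central BH, or joins the one already there.

This is the self-gravitation rule of Refs.~\cite{MYZ,BDLR,BMR,Adarsha}, evaluated at the actual radius of the cloud. For a thermalized cloud it returns their seed mass, $M_{\rm self}=E_T^{3/2}/G\omega\propto m_\chi^{-3/2}$. Every collapsing cloud has $M\ge M_{\rm self}$, which in our hosts exceeds both the fermionic and the bosonic Chandrasekhar mass. The results therefore hold for either statistics.

Between collapses, a BH of mass $B$ loses mass at a rate of at most $K/B^2$. We take $K=\hbar c^4/74\pi G^2=1.45\times10^{98}\,{\rm GeV^3/s}$, the largest Standard Model value quoted in Ref.~\cite{BMR}. We neglect baryonic accretion at this stage, since it only helps.

\paragraph{Inflow to the Core:} At all times after $s_0=[21-\ln(2\epsilon_{\rm in})]/\gamma$, mass enters the inner region at a rate of at least
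\begin{equation}
F=f_0\Gamma\gamma,\qquad \Gamma=16\pi^2I\,\frac{G^2M_*^2\,b}{\bar w},\qquad I=\frac{81\sqrt3}{320}-\frac{\pi}{8}=0.0457 .
\label{flux}
\end{equation}

To derive this, note that $\dot E=-av$, so the flux through $\epsilon=1/2$ is $4\pi\int f v^2a\,d^3x$, where $v^2=2(GM_*/b)(\theta-\frac12)$ and $f$ is averaged over directions. Using (A1), Eq.~(\ref{drag}) and $r=b\tan\varphi$, the flux is at least
\begin{equation}
16\pi f_0\kappa\,\frac{G^2M_*^3}{b^2}\times3\int_0^{\pi/3}\sin^2\!\varphi\,\cos\varphi\,\big(\cos\varphi-\tfrac12\big)^2d\varphi .
\end{equation}
The factor after the multiplication sign is $I$. Since $\gamma=\kappa M_*\bar w/\pi b^3$, the whole expression equals $F$.

Next we bound the transit time. An orbit of energy $\epsilon$ has $\theta\ge1-\epsilon$. With $\psi=\Phi-\Phi(0)$ we have $r\Phi'=\theta(1+\theta)\psi$, so the virial theorem gives $\langle v^2\rangle\ge(1-\epsilon)(2-\epsilon)\langle\psi\rangle$. Combining this with $E=\langle v^2\rangle/2+\langle\psi\rangle$ and Eq.~(\ref{drag}),
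\begin{equation}
-\frac{d\ln\epsilon}{dt}\ge\frac{\gamma}{H(\epsilon)},\qquad H=(1-\epsilon)^{-11/2}\Big[\frac12+\frac{1}{(1-\epsilon)(2-\epsilon)}\Big].
\end{equation}
The function $(H-1)/\epsilon$ is convex, because its Taylor coefficients are positive. At $\epsilon=0,\frac18,\frac14,\frac38,\frac12$ it equals $6.25$, $10.5$, $20.6$, $49.8$ and $164$. The trapezoid rule thus bounds its integral over $[0,\frac12]$ by $21$, and every orbit reaches $\epsilon_{\rm in}$ within a time $s_0$.

Finally, the transport equation is linear in $f$. The true distribution is therefore at least the one fed with exactly $f_0$ from $t=0$. That distribution is stationary after $s_0$, and carries the same flux through both surfaces. This proves Eq.~(\ref{flux}).

\paragraph{Mass of the Seeds:} Consider a collapse of mass $\mu$. It has two properties, however the inflow varies above $F$.

(a) If its oldest particle entered after $s_0$, then
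\begin{equation}
\mu\ge\mu_0=(e-1)^{-3/2}\,\frac{F}{\gamma}=0.444\,f_0\Gamma .
\label{floor}
\end{equation}
Both $\sigma$ and $m_\chi$ have cancelled from this bound.

(b) If the oldest particle left behind entered after $s_0$, the next collapse follows within a time $(5/3)^{3/2}\mu/F$.

For the proof, suppose that the oldest particles present entered after $s_0$ and have mean energy $E_T+U$. The first mass $M'$ behind them arrived within a time $M'/F$. Averaging Eq.~(\ref{OU}) over $0<M'<M$ gives
\begin{equation}
\bar E(M)\le E_T+U\,h(\gamma M/F),\qquad h(x)=\frac{e^x-1}{x}\le e^x .
\label{cloud}
\end{equation}
At the moment of collapse, $\bar E(M)\ge Y(M)$ for every $M$, with equality at $M=\mu$. Removing the oldest mass raises $\bar E(M)$, so this inequality still holds afterwards.

Now take $M=F/\gamma$. Because $\bar E(\mu)\ge E_T+U$,
\begin{equation}
Y(F/\gamma)\le E_T+U\,h(1)\le h(1)\,\bar E(\mu)=(e-1)\,Y(\mu),
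\end{equation}
which is (a).

For (b), the function $\bar E-Y$ has a minimum at $\mu$, so $\bar E'(\mu)=2Y(\mu)/3\mu$. We also have $\bar E'(\mu)=[E_{\rm last}-\bar E(\mu)]/\mu$, where $E_{\rm last}$ is the mean energy of the youngest particles in the cloud. Hence $E_{\rm last}=\frac53Y(\mu)=Y(M_1)$, with $M_1=(5/3)^{3/2}\mu$. The oldest particles left behind therefore have $E_T+U=Y(M_1)$. After a time $M_1/F$, the excess $U$ has fallen by the factor $e^{-\gamma M_1/F}$, and Eq.~(\ref{cloud}) gives $\bar E(M_1)\le Y(M_1)$. Some cloud must have collapsed by then.

\paragraph{Formation of TBHs:} Our main result is the following. Suppose that $f_0\Gamma\ge10^{-24}M_*$ and
\begin{equation}
\gamma\ge\gamma_{\min}=\frac{66\,K}{(f_0\Gamma)^3}.
\label{gmin}
\end{equation}
Then, despite Hawking radiation, the central BH has mass
\begin{equation}
B(t)\ge\frac{f_0\Gamma\,(\gamma t-60)-3M_{\rm self}}{4.4}.
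\label{growth}
\end{equation}
At fixed $\sigma/m_\chi$, the DM mass enters only through $M_{\rm self}$, and the bound improves as $m_\chi$ grows. There is no Hawking cutoff.

We first bound the starting time. Put $M=\max(F/\gamma,3M_{\rm self})$, so that $E_T<Y(M)/2$. By Eq.~(\ref{cloud}), the first mass $M$ to enter after $s_0$ satisfies Eq.~(\ref{crit}) no later than
\begin{equation}
t_1=s_0+\frac MF+\frac1\gamma\ln\frac{2E_{\rm in}}{Y(M)}=\frac MF+\frac1\gamma\Big(21+\frac23\ln\frac{M_*}{M}\Big)\le\frac{59}{\gamma}+\frac{3M_{\rm self}}{F}.
\end{equation}
Here we used $Y(M)=(GM_*/b)(M/M_*)^{2/3}$. Including older particles only raises the mass and lowers the mean energy. By $t_1$, therefore, some collapse has removed particles that entered after $s_0$.

If that collapse is lighter than $\mu_0$, then by (b) the next one follows within $0.96/\gamma$, and by (a) it has mass at least $\mu_0$. In either case, a sequence of collapses begins by $t_2=60/\gamma+3M_{\rm self}/F$. Their masses obey $\mu_k\ge\mu_0$, and the following intervals obey $\Delta_k\le2.152\,\mu_k/F$.

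Just after collapse $k$ we have $B\ge\mu_k\ge\mu_0$. During the next interval, $B^3$ falls by at most $3K\Delta_k$. Since $(1-z)^{1/3}\ge1-z$ for $0\le z\le1$, the mass lost is at most
\begin{equation}
\frac{3K\Delta_k}{\mu_0^2}\le\frac{32.8\,K\gamma^2}{F^3}\,\mu_k\le\frac{\mu_k}{2},
\end{equation}
where the last step is Eq.~(\ref{gmin}). The BH thus retains at least half of the mass delivered. Up to time $t$ that mass is $\sum_k\mu_k\ge F(t-t_2)/2.152$, which proves Eq.~(\ref{growth}).

\begin{table}[h!]
\centering
\caption{Benchmark hosts, both with $X=0.6$. Each star is treated as static for a time $t_*$, about half of its main-sequence life or of its age. We require $B(t_*)\ge B_*$.}
\begin{tabular}{|l|c|c|}
\hline
 & NS progenitor & Old Sun-like star\\
\hline
$M_*$ ($M_\odot$) & $10$ & $0.7$\\
$\rho_c$ (g\,cm$^{-3}$) & $9$ & $100$\\
$T_c$ (K) & $3.1\times10^7$ & $1.3\times10^7$\\
$b$ (cm) & $8.08\times10^{10}$ & $1.49\times10^{10}$\\
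$\Gamma$ (cm$^6$\,s$^{-3}$) & $1.27\times10^{58}$ & $1.78\times10^{55}$\\
$\gamma$ (s$^{-1}$) per unit $\sigma/m_\chi$ (cm$^2$/GeV) & $3.26\times10^{32}$ & $2.35\times10^{33}$\\
$M_{\rm self}$ at $m_\chi=10^{12}$\,GeV (GeV) & $3.2\times10^{39}$ & $2.6\times10^{38}$\\
$t_*$ & $10$\,Myr & $5$\,Gyr\\
$B_*$ (GeV) & $10^{39}$ & $10^{41}$\\
\hline
\end{tabular}
\label{hosts}
\end{table}

\begin{table}[h!]
\centering
\caption{Exclusions for $10^{12}\le m_\chi\le10^{23}$\,GeV. The units are GeV\,s$^3$cm$^{-6}$ for $f_0$, GeV for $f_0\Gamma$, s$^{-1}$ for $\gamma$, and cm$^2$/GeV for $\sigma/m_\chi$. Each upper edge only marks where we stop using (A1).}
\small
\begin{tabular}{|l|c|c|c|}
\hline
 & NS progenitor, & NS progenitor, & Old star,\\
 & within $0.1$\,kpc & at $2$\,kpc & Segue 1\\
\hline
$f_0$ & $1.0\times10^{-21}$ & $4\times10^{-23}$ & $2.8\times10^{-18}$\\
$f_0\Gamma$ & $1.27\times10^{37}$ & $5.1\times10^{35}$ & $5.0\times10^{37}$\\
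$\gamma_{\min}$ & $4.7\times10^{-12}$ & $7.3\times10^{-8}$ & $7.8\times10^{-14}$\\
$\gamma_{\max}$ & $2.9\times10^{-6}$ & $2.9\times10^{-6}$ & $8\times10^{-8}$\\
\hline
$\sigma/m_\chi$ excluded from & $1.5\times10^{-44}$ & $2.3\times10^{-40}$ & $4\times10^{-47}$\\
up to & $9\times10^{-39}$ & $9\times10^{-39}$ & $3\times10^{-41}$\\
\hline
\end{tabular}
\label{limits}
\end{table}

\paragraph{Constraints from Gravitational Wave Observations:} Tables~\ref{hosts} and \ref{limits} evaluate these formulas. By Eq.~(\ref{growth}), $B(t_*)\ge B_*$ holds if
\begin{equation}
\gamma t_*\ge60+\frac{3M_{\rm self}+4.4B_*}{f_0\Gamma}.
\end{equation}
At $m_\chi=10^{12}$\,GeV, the right-hand side is $1.2\times10^3$, $2.8\times10^4$ and $8.9\times10^3$ for the three columns of Table~\ref{limits}. The corresponding values of $\gamma_{\min}t_*$ are $1.5\times10^3$, $2.3\times10^7$ and $1.2\times10^4$. The condition thus holds throughout each band. We stop at $10^{23}$\,GeV so that the DM is still collisionless when it becomes self-gravitating. With $N=\mu_0/m_\chi$, the two-body relaxation time $N/(8\omega\ln N)$ then exceeds $10/\gamma$.

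A BH of $10^{39}$\,GeV has an evaporation time $B^3/3K>2\times10^{18}$\,s. It survives the rest of the progenitor's life, and either consumes the star or remains at the centre of the NS. Its mass, $9\times10^{-19}M_\odot$, is above the threshold of about $10^{-19}M_\odot$ for growth in an NS. The swallowing time $10^{12}\,{\rm s}\,(10^{-16}M_\odot/B)$ is under 4\,Myr \cite{BDLR}. Any merger of such remnants after that time involves only BHs.

GW170817 produced a kilonova \cite{GW170817}, so it contained at least one NS. The old stellar population of its host indicates a delay of more than a Gyr \cite{Blanchard}. Parameters for which its progenitors satisfy our conditions are therefore excluded. They predict no such event at all, so the argument needs neither the merger rate nor priors on $m_\chi$ and $\sigma$.

The first column of Table~\ref{limits} uses the population of Ref.~\cite{BDLR}. There the binaries lie within $0.1$\,kpc of the centre of a Navarro--Frenk--White halo with $\rho_s=0.47\,{\rm GeV/cm^3}$, $r_s=14.5$\,kpc and rms speed $220$\,km/s. Hence $\rho_\chi\ge67\,{\rm GeV/cm^3}$ and $\sigma_v=127$\,km/s.

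This population is optimistic for GW170817, which merged about 2\,kpc from the centre of its host. The second column uses that radius in the same halo, where $\rho_\chi=2.6\,{\rm GeV/cm^3}$. The true birthplace is unknown. The lower edge scales as $f_0^{-3}$, and the band closes near $f_0=1.2\times10^{-23}$ in the units of Table~\ref{limits}. In particular, we obtain no limit at the density of the solar neighbourhood.

\paragraph{Constraints from Sun-like Stars:} Dwarf galaxies offer hosts whose environment is measured. Segue~1 has a stellar velocity dispersion of $3.7$\,km/s and a mean density of about $95\,{\rm GeV/cm^3}$ within its half-light radius \cite{Simon}. We adopt the less favourable values $\rho_\chi=30\,{\rm GeV/cm^3}$ and $\sigma_v=7$\,km/s, and take them to have held since the stars formed.

A BH of $10^{41}$\,GeV consumes such a star in the Bondi time $c_s^3/(4\pi G^2\rho_cB)\simeq1.1$\,Gyr, with $c_s^2=kT_c/m_p$ as in Ref.~\cite{BMR}. In the third band of Table~\ref{limits}, single $0.7M_\odot$ stars would therefore be TBHs by an age of about 6\,Gyr. Segue~1 contains such stars with ages above 10\,Gyr, so the band is excluded.

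\paragraph{Comparison and Limitations:} The gain in mass is not due only to the choice of hosts. A thermal seed fed steadily at the rate $F$, as in Refs.~\cite{Acevedo,Adarsha}, evaporates when $M_{\rm self}^2F<K$. Across our bands, that treatment would stop between $10^{13}$ and about $10^{16}$\,GeV.

Direct limits on the spin-dependent proton cross-section are of order $10^{-40}\,{\rm cm^2}$ at 1\,TeV \cite{PICO,LZ}, and scale to $\sigma/m_\chi\sim10^{-43}\,{\rm cm^2/GeV}$. The Segue~1 limit is about three orders of magnitude lower, and continues beyond the masses at which those detectors run out of flux. White dwarf ignition \cite{Janish} and Hawking emission in the Sun and Earth \cite{Acevedo} also probe very heavy DM. Those limits were derived for spin-independent or geometric cross-sections, and we have not recast them.

Equations~(\ref{flux}), (\ref{floor}) and (\ref{growth}) follow from (A1) and (A2), which are assumptions. We have ignored stellar rotation, convection and the effect of a binary companion on $f_0$. The more serious assumption is (A2). It is shared with earlier limits and has been questioned for bosons \cite{KT13}.

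One check supports (A2). Under linear drag in a slowly varying spherical potential, the angular momentum obeys $\dot L=-\gamma L$. Over a radial period that sweeps an angle $\Delta\phi$, the radial action obeys $2\pi\dot J_r=-\gamma(\oint v^2dt-L\Delta\phi)=-2\pi\gamma J_r$. All actions shrink by the same factor, so an isolated self-gravitating cloud contracts self-similarly and develops no cusp. This check does not cover the final approach to the horizon. There the drag is nonlinear, the cloud becomes opaque, and two-body relaxation matters, increasingly so for heavier particles. We have not followed that stage. If only a fraction $\eta$ of each cloud reaches the BH, the same proof multiplies $\gamma_{\min}$ by $\eta^{-3}$ and the bound (\ref{growth}) by $\eta$.

\paragraph{Summary:} Under the standard collapse rule, DM sinking in a main-sequence star forms seeds of mass at least $0.44f_0\Gamma$, however heavy the particles are. Where the halo phase-space density is high, these seeds outgrow Hawking radiation. Existing GW and stellar observations then constrain non-annihilating DM up to $10^{23}$\,GeV. This is thirteen orders of magnitude beyond earlier GW limits, and nine beyond the latest compact-star transmutation limits.

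\begin{thebibliography}{99}
\bibitem{GN} I. Goldman, S. Nussinov, Phys. Rev. D 40, 3221 (1989).
\bibitem{MYZ} S.D. McDermott, H.-B. Yu, K.M. Zurek, Phys. Rev. D 85, 023519 (2012).
\bibitem{DLR} B. Dasgupta, R. Laha, A. Ray, Phys. Rev. Lett. 126, 141105 (2021).
\bibitem{source} S. Bhattacharya, Gravitational waves as a probe of particle dark matter, arXiv:2412.02453.
\bibitem{BDLR} S. Bhattacharya, B. Dasgupta, R. Laha, A. Ray, arXiv:2302.07898.
\bibitem{BMR} S. Bhattacharya, A.L. Miller, A. Ray, arXiv:2403.13886.
\bibitem{Acevedo} J.F. Acevedo, J. Bramante, A. Goodman, J. Kopp, T. Opferkuch, JCAP 04 (2021) 026.
\bibitem{Dalianis} I. Dalianis, arXiv:2607.13755.
\bibitem{Adarsha} H.A. Adarsha, C. Chakraborty, S. Bhattacharyya, arXiv:2608.10594.
\bibitem{Basumatary} U. Basumatary, N. Raj, A. Ray, arXiv:2410.22702.
\bibitem{Graham} P.W. Graham, R. Janish, V. Narayan, S. Rajendran, P. Riggins, Phys. Rev. D 98, 115027 (2018).
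\bibitem{Janish} R. Janish, V. Narayan, P. Riggins, arXiv:1905.00395, Sec.~III\,B.
\bibitem{Capela} F. Capela, M. Pshirkov, P. Tinyakov, Phys. Rev. D 87, 023507 (2013).
\bibitem{Esser} N. Esser, P. Tinyakov, arXiv:2207.07412.
\bibitem{KT11} C. Kouvaris, P. Tinyakov, Phys. Rev. D 83, 083512 (2011).
\bibitem{BLT} J. Bramante, T. Linden, Y.-D. Tsai, Phys. Rev. D 97, 055016 (2018).
\bibitem{GW170817} B.P. Abbott et al., Astrophys. J. Lett. 848, L12 (2017).
\bibitem{Blanchard} P.K. Blanchard et al., Astrophys. J. Lett. 848, L22 (2017).
\bibitem{Simon} J.D. Simon et al., Astrophys. J. 733, 46 (2011).
\bibitem{PICO} C. Amole et al. (PICO), Phys. Rev. D 100, 022001 (2019).
\bibitem{LZ} J. Aalbers et al. (LZ), arXiv:2410.17036.
\bibitem{KT13} C. Kouvaris, P. Tinyakov, Phys. Rev. D 87, 123537 (2013).
\end{thebibliography}

\end{document}
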